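\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\allowdisplaybreaks

\title{Diophantine approximation with two primes and the $k$-th power of a prime, for every $k>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gambini, Languasco and Zaccagnini proved that $\lambda_1p_1+\lambda_2p_2+\lambda_3p_3^k$ approximates any real number to within a negative power of the variables when $1<k\le3$. We prove this for every real $k>1$, and we increase their exponent throughout their range. For instance, $1/12$ becomes $3/14$ at $k=2$, and $1/24$ becomes $1/10$ at $k=3$. The proof combines Harman's sieve with a description of the large values of bilinear exponential sums.
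\end{abstract}

\section{Introduction}

We study the solubility in primes of the inequality
\begin{equation}\label{main}
 |\lambda_1p_1+\lambda_2p_2+\lambda_3p_3^k-\omega|
 \le\bigl(\max\{p_1,p_2,p_3^k\}\bigr)^{-\psi(k)+\eps},
\end{equation}
where $k>1$ is real and the only Diophantine hypothesis is that $\lambda_1/\lambda_2$ is irrational. The aim is to make both the range of $k$ and the exponent $\psi(k)$ as large as possible. The linear case $k=1$ is classical; see Matom\"aki \cite{Mat}.

Languasco and Zaccagnini \cite{LZ} obtained the exponent $(4-3k)/(10k)$ for $1<k<4/3$. Gambini, Languasco and Zaccagnini \cite{GLZ} reached $1<k\le3$. Their exponent is $(3-2k)/(6k)$ for $k\le6/5$, then $1/12$ for $6/5<k\le2$, then $(3-k)/(6k)$ for $2<k<3$, and $1/24$ for $k=3$. We know of no later improvement. Here we remove the restriction on $k$.

\begin{Theorem}\label{thm1}
Let $k>1$ and $\omega$ be real. Let $\lambda_1,\lambda_2,\lambda_3$ be non-zero real numbers, not all of the same sign, with $\lambda_1/\lambda_2$ irrational. For every $\eps>0$ there are infinitely many triples of primes satisfying \eqref{main} with
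\[
\psi(k)=\begin{cases}
 1/(2k)-5/56 & \text{if } 1<k\le 4/3,\\
 (4-k)/(7k) & \text{if } 4/3<k\le 10/3,\ k\ne2,3,\\
 3/14 & \text{if } k=2,\\
 1/10 & \text{if } k=3,\\
 1/(2\lceil k\rceil^2+2\lceil k\rceil-1) & \text{if } 10/3<k<10,\\
 7/(10k^2+14k) & \text{if } k\ge10.
\end{cases}
\]
\end{Theorem}

This exponent exceeds that of \cite{GLZ} at every $k\le3$. As $k\to1$ it tends to $23/56$ instead of $1/6$. The natural target for the circle method is $\psi(k)=1/(2k)$, which is what square-root cancellation in all three exponential sums would give on the minor arc. Theorem~\ref{thm1} does not reach it: we lose $5/56$ for $k\le4/3$, and a factor of order $k$ for large $k$. For squares we do reach it for two classes of coefficients.

\begin{Theorem}\label{thm2}
In Theorem~\ref{thm1} let $k=2$, and put $\theta_i=\lambda_3/\lambda_i$. Suppose that one of $\theta_1,\theta_2$ is rational, or that $1,\theta_1,\theta_2$ are algebraic and linearly independent over $\mathbb Q$. Then one may take $\psi(2)=1/4$.
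\end{Theorem}

Two related lines of work allow large integral degrees. Br\"udern, Kawada and Wooley \cite{BKW} approximate almost all values of a polynomial by $\lambda_1p_1+\lambda_2p_2$, with $\lambda_1/\lambda_2$ algebraic and a fixed tolerance. Alth\"ofer, Chen, Perelli and Pintz \cite{ACPP} treat Goldbach numbers among polynomial values. They combine Vinogradov's mean value theorem with the minor arc fourth moment $X^{5/2+\eps}$ of Li and Liu \cite{LL}, which rests on a zero-free half-plane for Dirichlet $L$-functions. Our use of H\"older's inequality in \eqref{minor1} is the same as theirs, but we need no zero-free half-plane.

We use the Davenport--Heilbronn method, and detect one of the linear primes by Harman's sieve. There are two main points. First, the Type I and Type II sums required by the sieve have fourth moment at most $X^{33/14+\eps}$, once we remove the neighbourhoods of the fractions with a controlled set of denominators (Lemma~\ref{structure}). The proof begins with a geometry of numbers argument of the kind used by Maynard \cite{May} for primes with restricted digits. Second, we exploit the incommensurable periods of the two linear sums (Lemma~\ref{cauchy}). As a result we need only upper bounds for the spacing of $k$-th powers, and no pointwise estimate for the exponential sum over $p_3$.

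\section{Outline of the proof}\label{outline}

We write $e(t)=e^{2\pi it}$, $\T=\R/\Z$, and $\|t\|$ for the distance from $t$ to $\Z$. The letter $p$ denotes a prime. Implied constants may depend on all fixed parameters, and $U\lesssim W$ means $|U|\le X^{o(1)}W$, uniformly in everything else.

Fix $0<\psi<\psi(k)$. Let $a/q_0$ be a convergent to $\lambda_1/\lambda_2$ with $q_0$ large, define $X$ by $q_0^2=X^{1+\psi}$, and put
\[
 H=X^\psi,\quad N=X^{1/k},\quad
 Z=\frac X{q_0}=\frac{q_0}H=\Bigl(\frac XH\Bigr)^{1/2},\quad
 Z_1=\min\{Z,\,Z^2X^{-9/28}\}.
\]
In all cases $\psi<1/(2k)$. For integers $(l,c)\ne(0,0)$, either $la\ne cq_0$ or $|l|\ge q_0$. Hence
\begin{equation}\label{dio}
 |l|/q_0+q_0|l\vartheta-c|\gg1
\end{equation}
for $\vartheta=\lambda_1/\lambda_2$, and therefore also for $\vartheta=\lambda_2/\lambda_1$. This is all that we use about $q_0$.

We first select the values of the third variable. Cut $\T$ into $\lceil H\rceil$ equal arcs, and consider the numbers $v=\lambda_3p^k-\omega$ with $N<p\le2N$. For $i=1,2$, classify $v$ by the dyadic size of the number of $v'$ for which $v'/\lambda_i$ lies in the same arc as $v/\lambda_i$. The largest class $\cV$ has $V\gg N(\log X)^{-3}$ elements, and there are $\kappa_1,\kappa_2\le2$ such that
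\begin{equation}\label{regular}
 \text{the points $v/\lambda_i$, $v\in\cV$, occupy $\kappa_iH$ arcs, with $O(N/(\kappa_iH))$ points in each.}
\end{equation}
Exchanging the indices $1$ and $2$ if necessary, we assume $\kappa_1\le\kappa_2$. We then put $\lambda=\lambda_1/\lambda_2$.

There are positive constants $c_1,c_2,c_3$ such that, with $x=c_1X$,
\begin{equation}\label{range}
 2c_2X\le-(\lambda_1n+v)/\lambda_2\le c_3X/2\qquad(x/2<n\le x,\ v\in\cV).
\end{equation}
Indeed, take $c_1$ small if $\lambda_2\lambda_3<0$. Otherwise $\lambda_1\lambda_2<0$, and we take $c_1$ large.

Fix an even Schwartz function $\varphi\ge0$, positive on $[-1,1]$, such that $\widehat\varphi\ge0$ is supported in $[-1,1]$ and $\widehat\varphi(0)=1$. We sieve the non-negative sequence
\[
 g(n)=\frac{|\lambda_2|H}{V}\sum_{c_2X<p\le c_3X}\ \sum_{v\in\cV}
 (\log p)\,\varphi\bigl(H(\lambda_1n+\lambda_2p+v)\bigr)\qquad(x/2<n\le x).
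\]
Fix $\tau\in(1/4,9/28)$ and $B>0$. A function $f$ supported on $(x/2,x]$ is of \emph{Type I} or of \emph{Type II} if it is given there by
\[
 f(n)=\sum_{\substack{ml=n,\ l\in J_m\\ m\le x^{1-\tau}}}a_m
 \qquad\text{or}\qquad
 f(n)=\sum_{\substack{ml=n\\ M<m\le2M}}a_mb_l,\quad \tfrac12x^\tau\le M\le x^{1-2\tau},
\]
respectively. Here the $J_m$ are intervals, and the coefficients are bounded by the $B$-th power of the divisor function. We use Harman's sieve \cite[Chapters 3 and 5]{Har} with the parameters reached by Jia \cite{Jia}; for the formulation with general weights see \cite[\S1 and Table 1]{FM}.

\begin{Lemma}[Harman, Jia]\label{sieve}
Let $1/4<\tau<9/28$, and let $B$ and then $x$ be sufficiently large. If $g\ge0$ and
\begin{equation}\label{goal}
 \Bigl|\sum_nf(n)(g(n)-1)\Bigr|\le x(\log x)^{-B}
\end{equation}
for all $f$ of Type I or II, then $\sum_{x/2<p\le x}g(p)\gg x/\log x$.
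\end{Lemma}

Since $\varphi$ decays rapidly, this conclusion gives primes with $p_1,p_2,p_3^k\asymp X$ for which the left side of \eqref{main} is at most $X^\eps/H$. Thus it suffices to prove \eqref{goal}. Put
\[
 A(\xi)=\sum_nf(n)e(n\xi),\quad
 S(\xi)=\sum_{c_2X<p\le c_3X}(\log p)e(p\xi),\quad
 C(\alpha)=\frac1V\sum_{v\in\cV}e(v\alpha),
\]
and $K(\alpha)=\widehat\varphi(\alpha/H)$. For measurable $\cE\subset\T$ let
\[
 \I(\cE)=\int_{\R}1_\cE(\lambda_1\alpha)A(\lambda_1\alpha)S(\lambda_2\alpha)C(\alpha)K(\alpha)\dx\alpha .
\]
Then $\sum_nf(n)g(n)=|\lambda_2|\I(\T)$. There is no trivial arc, because $K$ vanishes for $|\alpha|>H$. For $1\le q\le Q$ write
\[
 \M(q,Q)=\{\xi\in\T:\|q\xi\|\le Q/X\}.
\]
The main term comes from the major arc $|\lambda_1\alpha|\le X^{\delta-1}$, with $\delta>0$ small. The rest of the dissection depends on $f$. It consists of a minor arc, where $A$ has a small fourth moment, and of intermediate arcs covered by sets $\M(q,Q)$.

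The set $\cV$ enters through the quantities
\begin{gather*}
 \rho(h)=\#\{(v,v')\in\cV^2:|v-v'-\lambda_1h|\le1/H\}\qquad(h\in\Z),\\
 P(q,Q)=V^{-2}\sum_{|l|\le X/Q}\rho(ql),\qquad P(Q)=\max_{q\le Q}P(q,Q)\le1 .
\end{gather*}
The elements of $\cV$ are $\gg X/N$ apart, and $\rho(h)=0$ unless $h\ll X$. From this spacing and \eqref{regular} we get, for $t>0$,
\begin{equation}\label{basic}
 \rho(0)=V,\qquad \sum_h\rho(h)\ll\frac{N^2}{\kappa_1H},\qquad
 \int_{-t}^t|C(\alpha)|^2\dx\alpha\ll\frac{t+N/X}{V}.
\end{equation}
Put $\Gamma(Q)=\min\{1,X^{-1/3}+HQX^{-1/2}\}+\min\{H,Q/Z_1\}$. On the intermediate arcs we need, for some fixed $\sigma>0$,
\begin{equation}\label{Pcond}
 HP(Q)\Gamma(Q)\ll X^{-\sigma}\qquad(1\le Q\le X).
\end{equation}
We verify this in Section~\ref{conclusion}. Meanwhile we assume it, and take $\delta$ small in terms of $\sigma$, $k$ and $\psi$.

\section{Lemmas}

\subsection{Lattice points}

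We use the following standard fact several times.
\begin{itemize}
\item[(L)] If a symmetric convex body in $\R^d$ contains $d$ independent points of a lattice, then the number of lattice points in it is $O(\text{volume}/\text{covolume})$.
\end{itemize}

\begin{Lemma}\label{lattice}
Let $\vartheta=\lambda^{\pm1}$, let $d,d'$ be positive integers, and let $y,z>0$. The number of integer pairs $(l,c)\ne(0,0)$ with $|l|\le y$ and $|dl\vartheta-d'c|\le z$ is $\ll yz/d'+dy/q_0+zq_0$.
\end{Lemma}

\begin{proof}
If the pairs span the plane, use (L). Otherwise they are the multiples $\pm1,\dots,\pm t$ of one pair $(l_0,c_0)$. Applying \eqref{dio} to $(dl_0,d'c_0)$ gives $t\ll dy/q_0+zq_0$.
\end{proof}

Taking differences, and using $H\le q_0\le X$, we deduce for all real $\beta$ that
\begin{equation}\label{bohr}
 \#\{n\ll X:\|n\vartheta-\beta\|\le\Delta\}\ll X\Delta\qquad(\Delta\gg1/H).
\end{equation}

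\subsection{The spacing of $k$-th powers}

Let $E_s$ be the maximum over $t\in\R$ of the number of integer solutions of
\[
 |n_1^k+\dots+n_s^k-n_{s+1}^k-\dots-n_{2s}^k-t|\le1,\qquad N<n_i\le2N.
\]
The next lemma is a consequence of decoupling; see \cite{Bha} for estimates of this kind with non-integral $k$.

\begin{Lemma}\label{meanvalue}
Let $r\ge2$ be an integer with $r-1<k$, and let $s=r(r+1)/2$. Then $E_s\lesssim N^{2s}/\min\{N^r,X\}$.
\end{Lemma}

\begin{proof}
The first $r$ derivatives of $\gamma(t)=(t,\dots,t^{r-1},t^k)$ are independent on $[1,2]$. By the decoupling theorem (\cite{BDG}; see \cite{GLYZ} for general non-degenerate curves), the mean of $|\sum_{N<n\le2N}e(\mathbf y\cdot\gamma(n/N))|^{2s}$ over any ball of radius $N^r$ is $\lesssim N^s$. So any cube of side $N^{-r}$ contains $\sum_{i\le s}(\gamma(n_i/N)-\gamma(n_{s+i}/N))$ for $\lesssim N^s$ tuples. For the tuples counted by $E_s$, the first $r-1$ coordinates take $O(N^{r(r-1)/2})$ values, and the last lies in an interval of length $2/X$. Hence $O(N^{s-r}(1+N^r/X))$ cubes suffice.
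\end{proof}

\begin{Lemma}\label{fourth}
For every finite $\mathcal S\subset\Z$ we have
$\sum_{h\in\mathcal S}\rho(h)^2\lesssim N^2+|\mathcal S|N^4(HX)^{-2}$.
\end{Lemma}

\begin{proof}
Robert and Sargos \cite[Theorem 2]{RS} proved that, for fixed real $k'\ne0,1$, the inequality $|m_1^{k'}+m_2^{k'}-m_3^{k'}-m_4^{k'}|\le\Delta M^{k'}$ has $O(M^{2+\eps}+\Delta M^{4+\eps})$ solutions in $(M,2M]$. If $HX\ge N^2$, this gives $\sum_h\rho(h)^2\lesssim N^2$.

Suppose that $HX<N^2$, and let $W(\alpha)=\sum_{N<n\le2N}e(\lambda_3n^k\alpha)$. By positivity,
\[
 \rho(h)\ll H^{-1}\int_\R|W(\alpha)|^2K(\alpha)e(-\lambda_1h\alpha)\dx\alpha .
\]
The range $|\alpha|\le N/X$ contributes $O(N^2/(HX))$, by the spacing of the $n^k$. By Parseval's identity and Cauchy's inequality, the squares of the remaining contributions have sum $\ll H^{-1}\int_{N/X}^H|W|^4$. So it suffices to show that $|W|^4$ has mean $\lesssim N^2$ on $[u,2u]$ for $N/X\le u\le H$.

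Put $F=uX\in[N,N^2]$, $M=F/N$ and $k'=k/(k-1)$. Van der Corput's $B$-process \cite[Lemma 3.6]{GK} and partial summation give
\[
 W(\alpha)\ll NF^{-1/2}\max_{J}\Bigl|\sum_{m\in J}e(c\,\alpha^{1-k'}m^{k'})\Bigr|+N^{1/2},
\]
where $c\ne0$ is a constant and $J$ runs over the subintervals of a fixed range $m\asymp M$. The phase has size $F$. Split the range dyadically, remove the maximum by completing the sum, and integrate in the variable $\alpha^{1-k'}$. The theorem of Robert and Sargos then bounds the mean of $|W|^4$ by
\[
 \lesssim N^4F^{-2}(M^2+M^4/F)+N^2\ll N^2.\qedhere
\]
\end{proof}

\begin{Lemma}\label{Pbounds}
Let $1\le Q\le X$.
\begin{itemize}
\item[\rm(a)] $P(Q)\lesssim(X/Q)^{1/2}/N+1/(HQ)$.
\item[\rm(b)] If $E_s\lesssim N^{2s}/X$, then $P(Q)\lesssim Q^{-1/s}$.
\item[\rm(c)] If $k$ is an integer, then $\rho(h)\lesssim1$ for $h\ne0$, and $P(Q)\lesssim1/N+X/(QN^2)$.
\item[\rm(d)] If $k\ge10$, then $P(Q)\lesssim1/N+N^{-1/8}(X^{1/2}/Q)^\beta$ for some $\beta=\beta(k)\in(0,1)$.
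\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{fourth} and Cauchy's inequality. For (b), a sum of $s$ differences $v-v'$ counted by $P(q,Q)$ lies within $s/H$ of one of $O(X/Q)$ points. Hence $(V^2P(q,Q))^s\ll E_sX/Q$. In (c), $h$ determines the non-zero integer $p^k-p'^k$, which is a multiple of $p-p'$, and the divisor bound applies.

For (d) we use a determinant, in the spirit of \cite{BP,HS}. Let $r=\lfloor k\rfloor$, let $b$ be an integer nearest to $(r+1)/4$, and put $\beta=2b/(r(r+1))$. Fix $q\le Q$ and $v'$. The primes $n$ for which $(\lambda_3n^k-\omega,v')$ is counted by $P(q,Q)$ lie in an interval of length $O(Nq/Q)$. To each of them belongs an integer
\[
 l(n)=(\theta n^k+\theta')/q+O(1/(qH)),
\]
where $\theta=\lambda_3/\lambda_1$ and $\theta'$ does not depend on $n$. Take $r+1$ of them, $n_0<\dots<n_r=n_0+L$. Let $D$ be the integer determinant whose rows are
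\[
 \bigl(1,\,n,\dots,n^{r-b},\ l(n),\,nl(n),\dots,n^{b-1}l(n)\bigr),\qquad n=n_0,\dots,n_r.
\]
Write $[u]$ for the $r$-th divided difference of a function $u$ at these nodes. Apply the functionals $u\mapsto[n^iu]$, $0\le i\le r$, to the columns. Their matrix has determinant $\pm\prod_{i<j}(n_j-n_i)^{-1}$. Also $[n^i]=0$ for $i<r$, and $[n^r]=1$. Therefore
\begin{equation}\label{det}
 D=\pm\prod_{i<j}(n_j-n_i)\cdot\det\bigl([n^{i+j}l]\bigr)_{0\le i,j<b}.
\end{equation}
Since $2b-2<r\le k$ and the nodes are integers, the mean value theorem gives
\[
 [n^{i+j}l]=\frac\theta q\,n_0^{k-r+i+j}\Bigl(\binom{k+i+j}r+O\Bigl(\frac LN+\frac1H\Bigr)\Bigr).
\]
The determinant of these binomial coefficients is not zero. To see this, apply the identity \eqref{det} to $l(t)=t^k$ and let the nodes tend to $1$. The determinant is then a non-zero multiple of the Wronskian of $1,\dots,t^{r-b},t^k,\dots,t^{k+b-1}$ at $1$, which is the Vandermonde determinant of distinct exponents.

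Thus either $L\gg N$, or $1\le|D|\ll L^{r(r+1)/2}(N^{k-r+b-1}/q)^b$. Now
\[
 \beta\Bigl(r+1-\frac k2-b\Bigr)\ge\beta\Bigl(\frac{r+1}2-b\Bigr)\ge\frac{(r+1)^2-4}{8r(r+1)}\ge\frac18,
\]
so $L\gg\min\{N,N^{1/8}(q/X^{1/2})^\beta\}$. The number of $n$ is therefore
\[
 \ll1+N^{7/8}(q/Q)(X^{1/2}/q)^\beta\le1+N^{7/8}(X^{1/2}/Q)^\beta.\qedhere
\]
\end{proof}

\subsection{Large values of Type I and Type II sums}

Put $\hgt(\xi)=\min_{q\ge1}\max\{q,X\|q\xi\|\}$, so that $\hgt(\xi)\le X^{1/2}$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le2X/\hgt(\xi)$ and $|q\xi-a|\le\hgt(\xi)/(2X)$. Necessarily $q\ge\hgt(\xi)$. Hence \cite[Lemma 2.2]{VauB} gives, for $D\ll X$,
\begin{equation}\label{typeI}
 \sum_{m\le D}\min\{X/m,\|m\xi\|^{-1}\}\lesssim X/\hgt(\xi)+D .
\end{equation}

\begin{Lemma}\label{structure}
Let $f$ be of Type I or II. Then $\T$ can be partitioned into a set $\m$ and $O((\log X)^3)$ sets $\cE$, all measurable, with the following properties. First,
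\[
 \int_\m|A(\xi)|^4\dx\xi\lesssim X^{3-2\tau}.
\]
Second, for each $\cE$ there are a number $Q$ and a set $\cF$ of $F$ positive integers $q\le Q$, lying in one dyadic interval, such that
\begin{equation}\label{piece}
 \cE\subset\bigcup_{q\in\cF}\M(q,Q),\qquad FQ\lesssim X^{2\tau},\qquad
 |A|^2\lesssim\frac{X^2}{FQ}\ \text{ on }\cE .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\int_\T|A|^2\lesssim X$, any set on which $A\lesssim X^{1-\tau}$ may be put into $\m$. For Type I, \eqref{typeI} thus disposes of $\hgt(\xi)>X^\tau$. We divide the remaining $\xi$ into ranges $Q/2<\hgt(\xi)\le Q$. There $A\lesssim X/Q$, and $\xi\in\M(q,Q)$ for some $q\le Q$. Splitting $q$ dyadically gives \eqref{piece}.

Now let $f$ be of Type II. Let $U\le X^{2\tau}$, and let $\cX$ be a set of $R\ge1$ reals, $1/X$-separated modulo $1$, at which $|A|\ge XU^{-1/2}$. The large sieve gives $R\lesssim U$. We claim that
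\begin{equation}\label{dich}
 R\lesssim U^2X^{-2\tau}\quad\text{or}\quad
 |\cX\cap\M(q,Q)|\gtrsim QR/U\ \text{ for some }q\le Q\le2X^{2\tau},
\end{equation}
where $Q$ is a power of $2$. Steps 1--4 prove the claim.

\emph{Step 1: short relations.} Let $1\le D\ll X^{1-2\tau}$ and $D/X\ll\Delta\le1$. Then
\begin{equation}\label{short}
 \#\{(\xi,\xi',a,b)\in\cX^2\times\Z^2:0<|a|,|b|\le D,\ \|a\xi-b\xi'\|\le\Delta\}\lesssim\Delta XDR .
\end{equation}
Indeed, put $w(n)=\sum_{\xi\in\cX}e(n\xi)$. Majorizing by $\varphi$ and using the divisor bound, we find that the count is
\[
 \ll\Delta\sum_{|n|\le1/\Delta}\Bigl|\sum_{0<|a|\le D}w(an)\Bigr|^2
 \lesssim\Delta D^2R^2+\Delta D\sum_{h\ll X}|w(h)|^2 .
\]
The last sum is $O(XR)$ by the large sieve, and $DR\lesssim X$.

\emph{Step 2: geometry of numbers.} Sum $|A|$ over $\cX$ and apply Cauchy's inequality in the variable $l$. This gives
\[
 \frac{R^2X^2}U\lesssim\frac XM\sum_{\xi,\xi'\in\cX}\ \sum_{M<m,m'\le2M}\min\Bigl\{\frac XM,\frac1{\|m\xi-m'\xi'\|}\Bigr\}.
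\]
So for some $\Delta\in[M/X,1]$ we have
\begin{equation}\label{nu}
 \frac{R^2}U\lesssim\frac1{\Delta XM}\sum_{\xi,\xi'}\nu(\xi,\xi'),
\end{equation}
where $\nu$ counts the integer points $(m,m',c)$ with $M<m,m'\le2M$ and $|m\xi-m'\xi'-c|\le\Delta$. We classify the pairs $(\xi,\xi')$ by the span of these points.

If the span is $\R^3$, or a plane containing $(0,0,1)$, then $\nu\ll M^2\Delta$ by (L). Such pairs contribute $\ll R^2M/X\ll R^2X^{-2\tau}$ to the right side of \eqref{nu}.

If the span is a line, its generator gives $\|a\xi-b\xi'\|\le\Delta/\nu$ with $1\le a,b\le2M/\nu$. By \eqref{short}, the number of such pairs with $t\le\nu<2t$ is
\[
 \lesssim\min\{R^2,\Delta XMR/t^2\}\le R^{3/2}(\Delta XM)^{1/2}/t.
\]
As $\Delta X\ge M$, they contribute $\lesssim R^{3/2}/M\ll R^{3/2}X^{-\tau}$.

Otherwise the span is a plane $um-u'm'=qc$ with $q\ge1$ and $(q,u,u')=1$. Then $(m,m')$ lies in a lattice of index $q$, and in the strip $|m(\xi-u/q)-m'(\xi'-u'/q)|\le\Delta$. By (L), and again since $\Delta X\ge M$,
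\[
 \nu\ll\Delta XM/\mathfrak h,\qquad\text{where}\quad
 \mathfrak h=\max\{q,\,X|q\xi-u|,\,X|q\xi'-u'|\}.
\]
Let $\Sigma$ be the sum of $1/\mathfrak h$ over the pairs of this last kind with $\mathfrak h\le X^{2\tau}$. We have shown that
\[
 R^2/U\lesssim R^2X^{-2\tau}+R^{3/2}X^{-\tau}+\Sigma.
\]
If one of the first two terms is the largest, then the first alternative of \eqref{dich} holds, because $R\lesssim U$. So we may assume that $\Sigma\gtrsim R^2/U$.

\emph{Step 3: reduced fractions.} Let $\cX(q,Q)$ be the set of $\xi\in\cX$ with $|q\xi-u|\le Q/X$ for some $u$ coprime to $q$. For a pair in $\Sigma$, the numbers $d_1=(q,u)$ and $d_2=(q,u')$ are coprime. Put $q_i=q/d_i$, and let $Q_i$ be the least power of $2$ with $Q_i\ge\mathfrak h/d_i$. Then $\xi\in\cX(q_1,Q_1)$, $\xi'\in\cX(q_2,Q_2)$, $q_i\le Q_i$, and
\[
 \frac1{\mathfrak h}\ll\frac1{(Q_1Q_2d_1d_2)^{1/2}}=\frac1{(Q_1Q_2)^{1/2}}\cdot\frac{(q_1,q_2)}{(q_1q_2)^{1/2}} .
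\]
The matrix $\bigl((q_1,q_2)(q_1q_2)^{-1/2}\bigr)_{q_1,q_2\le X}$ has norm $\lesssim1$. Indeed, its quadratic form is at most $\sum_d(\sum_j|z_{dj}|j^{-1/2})^2\lesssim\sum_q|z_q|^2$. Hence $\Sigma\lesssim Q^{-1}\sum_{q\le Q}|\cX(q,Q)|^2$ for some $Q\le2X^{2\tau}$. Splitting dyadically, we find $n\ge1$ and a set of $G$ moduli $q\le Q$ with
\begin{equation}\label{Gn}
 n\le|\cX(q,Q)|<2n,\qquad Gn^2\gtrsim QR^2/U .
\end{equation}
If $Gn\le2R$, the second alternative of \eqref{dich} follows.

\emph{Step 4: overlapping moduli.} Suppose that $Gn>2R$. Let $t(\xi,\xi')$ be the number of our $G$ moduli for which both $\xi$ and $\xi'$ lie in $\cX(q,Q)$. Cauchy's inequality gives $\sum_{q\ne q'}|\cX(q,Q)\cap\cX(q',Q)|\ge(Gn)^2/(2R)$. A second application, with \eqref{Gn}, gives
\begin{equation}\label{C4}
 \sum_{\xi,\xi'}t(t-1)=\sum_{q\ne q'}|\cX(q,Q)\cap\cX(q',Q)|^2\ge\frac{G^2n^4}{4R^2}\gtrsim\frac{Q^2R^2}{U^2}.
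\end{equation}
A pair with $t\ge2$ yields $t$ vectors $(q,u,u')$ with $|q\xi-u|,|q\xi'-u'|\le Q/X$ and $(q,uu')=1$. No two are proportional. Any three have determinant $O(Q^3/X^2)=o(1)$, as $\tau<1/3$, so they lie in a plane. Choose two of them, $\mathbf z$ and $\mathbf z'$, generating a sublattice of the largest possible index $j$ among the integer points of this plane. All $t$ vectors lie in $[-1,1]\mathbf z+[-1,1]\mathbf z'$, so $j\gg t$ by (L).

The vector $(c,a,b)=(\mathbf z\times\mathbf z')/j$ is integral. We have $ab\ne0$, because reduced fractions with different denominators are distinct. Computing the minors gives
\[
 |a|,|b|\le2Q^2/(jX),\qquad|c+a\xi+b\xi'|\le2Q^2/(jX^2).
\]
For each dyadic range of $t$ we apply \eqref{short} with $D\asymp Q^2/(tX)\ll X^{1-2\tau}$ and $\Delta=D/X$. The left side of \eqref{C4} is therefore $\lesssim Q^4R/X^2$. Thus $R\lesssim U^2Q^2/X^2\ll U^2X^{-2\tau}$, and \eqref{dich} is proved.

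\emph{Step 5: the partition.} It remains to divide the $O(\log X)$ non-empty level sets $XU^{-1/2}\le|A|<2XU^{-1/2}$, where $U\le X^{2\tau}$ is an integral power of $4$. Start with a maximal $1/X$-separated subset of such a set. As long as the first alternative of \eqref{dich} fails, remove the points lying in the set $\M(q,Q)$ supplied by the second. A step that removes $n$ out of $R$ points has $Q\lesssim Un/R$. The ratios $n/R$ have sum $O(\log X)$, so the chosen pairs $(q,Q)$ satisfy $\sum Q\lesssim U$.

The part of the level set within $1/X$ of a surviving point contributes $\lesssim U^2X^{-2\tau-1}\cdot X^4U^{-2}$ to the fourth moment, and we put it into $\m$. The rest is covered by the sets $\M(q,2Q)$. Group these by $Q$ and by the dyadic size of $q$, and make the resulting sets disjoint. This gives \eqref{piece}.
\end{proof}

We put $J=2|\lambda_2|H$ and
\[
 \mu_\cE(\xi)=\#\{j\in\Z:0<|j|\le J,\ \xi+j\lambda\in\cE\}.
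\]
The next two lemmas express the irrationality of $\lambda$ on the sets just constructed.

\begin{Lemma}\label{overlap}
If $\cE$ satisfies \eqref{piece}, then $\int_\cE\mu_\cE(\xi)\dx\xi\lesssim FQ^2/(XZ_1)$.
\end{Lemma}

\begin{proof}
Let the moduli in $\cF$ have size $q_*$, and put $T=Q/q_*\gg1$. For $q,q'\in\cF$ write $d=(q,q')$ and $L=qq'/d$. If $\xi\in\M(q,Q)$ and $\xi+j\lambda\in\M(q',Q)$, then $\xi=u/q+O(T/X)$ and $j\lambda=u'/q'-u/q+O(T/X)$. Hence
\[
 |jL\lambda-c|\ll LT/X
\]
for an integer $c$ which determines $u$ modulo $q/d$. So $(q,q')$ contributes $O(\nu dT/X)$, where $\nu$ is the number of these $(j,c)$ with $0<|j|\le J$.

If they span the plane, then $\nu\ll HLT/X$. The total from this case is $\ll F^2Q^2H/X^2=F^2Q^2/(XZ^2)$. This is acceptable, since $F^2\le FQ\lesssim X^{9/14}$.

Otherwise they are multiples of one pair $(j_0,c_0)$, and $l=j_0L$ satisfies $0<|l|\ll HL/\nu$ and $|l\lambda-c_0|\ll LT/(X\nu)$. Restrict $d$ and $\nu$ to dyadic ranges, and put $W=q_*Q/(d\nu Z)$. By Lemma~\ref{lattice} there are $O(W^2+W)$ such $l$. If there are any, then $W\gg1$, so there are $O(W^2)$. Since $q$ and $q'$ divide $l$, the number of pairs $(q,q')$ is $\lesssim\min\{F^2,W^2\}\le FW$. They contribute $\lesssim FW\nu dT/X\ll FQ^2/(XZ)$.
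\end{proof}

Let $\fN(q,Q)$ be the set of $\alpha\in[-H,H]$ such that $|q\lambda_1\alpha-j|\le Q/X$ for some integer $j\ne0$. The following is a mean square variant of Vaughan's estimate in \cite{Vau}.

\begin{Lemma}\label{primes}
For $q\le Q\le X^{1/2}$ we have
\[
 \int_{\fN(q,Q)}|S(\lambda_2\alpha)|^2\dx\alpha\lesssim X\bigl(X^{-1/3}+HQX^{-1/2}\bigr).
\]
\end{Lemma}

\begin{proof}
Put $\fN=\fN(q,Q)$, $T=Q/q$ and $\vartheta=1/\lambda$. On $\fN$ we have $\lambda_2\alpha=\vartheta(j/q+\beta)$ with $0<|j|\ll Hq$ and $|\beta|\le T/X$. Note that $1/Z\le HX^{-1/2}$. By Vaughan's identity and \eqref{typeI}, $S(\xi)$ is the sum of a term $\lesssim X/\hgt(\xi)$ and of $O(\log X)$ bilinear sums
\[
 \sum_{\substack{M<m\le2M\\ c_2X<ml\le c_3X}}a_mb_l\,e(ml\xi),\qquad X^{1/3}\ll M\ll X^{1/2},\quad a_m,b_l\lesssim1 .
\]

If $\hgt(\lambda_2\alpha)\le u$, then $|d\lambda_2\alpha-c|\le u/X$ for some integers $1\le d\le u$ and $c$. Thus $|dj\vartheta-qc|\ll qd\max\{T,u/d\}/X$. For each $d$, Lemma~\ref{lattice} leaves $O(qd\max\{T,u/d\}/Z)$ pairs $(j,c)$. Each pair confines $\beta$ to length $O(\min\{T,u/d\}/X)$. So these $\alpha\in\fN$ have measure $O(Qu^2/(XZ))$, and the first term contributes $\lesssim XQ/Z$.

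For a bilinear sum we use duality, Cauchy's inequality in $l$, and Schur's test. They bound its contribution by
\begin{equation}\label{schur}
 \lesssim X\sup_{\alpha\in\fN,\,m}\ \sum_{M<m'\le2M}\int_\fN\min\Bigl\{\frac XM,\frac1{\|\lambda_2(m\alpha-m'\alpha')\|}\Bigr\}\dx\alpha'.
\end{equation}
Fix $\alpha$, $m$ and $t\ge1$, and suppose that $|\lambda_2(m\alpha-m'\alpha')-c|\le tM/X$. Then $n=mj-m'j'$ satisfies $n\ll MHq$ and $|n\vartheta-qc|\ll qM\max\{t,T\}/X$. By Lemma~\ref{lattice}, the number of pairs $(n,c)$ is
\[
 \ll1+q\max\{t,T\}(M^2H/X+M/Z).
\]
Each of them leaves $\lesssim1$ choices of $(m',j')$, since $j'\ne0$, and confines $\beta'$ to length $O(\min\{t,T\}/X)$. Summing over dyadic $t$ with weight $X/(tM)$, we see that \eqref{schur} is $\lesssim X(1/M+MHQ/X+Q/Z)$.
\end{proof}

\subsection{Removing the second prime}

Define functions on $\T$ by
\[
 \cC(\xi)=\sum_{\alpha:\ \lambda_1\alpha\equiv\xi\ (\mathrm{mod}\ 1)}|C(\alpha)K(\alpha)|^2,\qquad
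 \Omega(\xi)=\sum_{|j|\le J}\cC(\xi+j\lambda).
\]
Replacing $K(\alpha)^2$ by $\varphi(\alpha/H)$ gives a non-negative function $\cC^+\gg\cC$. Its Fourier coefficients satisfy
\begin{equation}\label{coef}
 0\le\widehat{\cC^+}(h)=\frac{|\lambda_1|H}{V^2}\sum_{v,v'\in\cV}\widehat\varphi\bigl(H(v-v'-\lambda_1h)\bigr)\ll\frac{H\rho(h)}{V^2}.
\end{equation}
Integrating $\cC^+$ against $\sum_{c\in\Z}\varphi((q\xi-c)X/Q)$, we obtain
\begin{equation}\label{CM}
 \int_{\M(q,Q)}\cC(\xi)\dx\xi\ll\frac{HQ}XP(q,Q).
\end{equation}

\begin{Lemma}\label{cauchy}
For every measurable $\cE\subset\T$,
\[
 |\I(\cE)|^2\lesssim1+X\min\Bigl\{\frac1{\kappa_2}\int_\cE|A|^2,\quad
 \kappa_1\int_\cE|A|^2(1+\mu_\cE)\,\cC,\quad\kappa_1\int_\cE|A|^2\Omega\Bigr\}.
\]
\end{Lemma}

\begin{proof}
Put $G(\alpha)=(1_\cE A)(\lambda_1\alpha)C(\alpha)K(\alpha)$ and $u(m)=\int_\R G(\alpha)e(\lambda_2m\alpha)\dx\alpha$. Then $\I(\cE)=\sum_p(\log p)u(p)$. If $f_\cE(n)\lesssim X$ are the Fourier coefficients of $1_\cE A$, then
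\begin{equation}\label{kernel}
 u(m)=\sum_nf_\cE(n)\,\frac HV\sum_{v\in\cV}\varphi\bigl(H(\lambda_1n+\lambda_2m+v)\bigr).
\end{equation}
For any fixed $\eps>0$, this is $O(X^{-2})$ unless $\|(\lambda_2m+v)/\lambda_1\|\le X^\eps/H$ for some $v\in\cV$. By \eqref{regular} and \eqref{bohr}, that happens for $O(\kappa_1X^{1+\eps})$ integers $m\ll X$. Hence
\[
 |\I(\cE)|^2\lesssim1+\kappa_1X\sum_{m\in\Z}|u(m)|^2 .
\]
By \eqref{regular}, the kernel in \eqref{kernel} has sum $\lesssim1/\kappa_1$ over $n$ and sum $\lesssim1/\kappa_2$ over $m$. Schur's test gives the first bound.

Next, Parseval's identity gives
\[
 \sum_m|u(m)|^2\ll\sum_{|j|\le J}\int_\R|G(\alpha)G(\alpha+j/\lambda_2)|\dx\alpha .
\]
Write $\alpha'=\alpha+j/\lambda_2$, so that $\lambda_1\alpha'=\lambda_1\alpha+j\lambda$. The integrand vanishes unless both $\lambda_1\alpha$ and $\lambda_1\alpha'$ lie in $\cE$. It is at most $|G(\alpha)|^2+|G(\alpha')|^2$, which gives the second bound. It is also at most $|A(\lambda_1\alpha)(CK)(\alpha')|^2+|A(\lambda_1\alpha')(CK)(\alpha)|^2$, which gives the third.
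\end{proof}

\section{The major arc}

Put $t=X^{\delta-1}/|\lambda_1|$. The range $|\alpha|\le t$ contributes $\sum_nf(n)g_0(n)$ to $|\lambda_2|\I(\T)$, where
\[
 g_0(n)=|\lambda_2|\int_{-t}^tS(\lambda_2\alpha)C(\alpha)K(\alpha)e(\lambda_1n\alpha)\dx\alpha .
\]
Let $S_0(\xi)=\int_{c_2X}^{c_3X}e(y\xi)\dx y$, and let $B'$ be any fixed number. The standard bound for the Selberg integral (see \cite[Lemmas 1 and 2]{GLZ}, with exponent $1$) and Euler summation give
\[
 \int_{-t}^t|(S-S_0)(\lambda_2\alpha)|^2\dx\alpha\ll X(\log X)^{-2B'-3}.
\]
By \eqref{basic}, $\int_{-t}^t|C|^2\ll X^{-1}(\log X)^3$. So we may replace $S$ by $S_0$, and then $K$ by $1$, with error $O((\log X)^{-B'})$. What remains is the average over $v\in\cV$ of
\[
 |\lambda_2|\int_{c_2X}^{c_3X}\frac{\sin(2\pi t(\lambda_1n+\lambda_2y+v))}{\pi(\lambda_1n+\lambda_2y+v)}\dx y=1+O(X^{-\delta}),
\]
by \eqref{range}. Since $\sum|f(n)|\ll X(\log X)^{O(1)}$, a large $B'$ gives
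\begin{equation}\label{major}
 \sum_nf(n)(g_0(n)-1)\ll X(\log X)^{-B-1}.
\end{equation}

\section{The intermediate arcs}\label{intermediate}

Apply Lemma~\ref{structure}, and remove $\cE_0=\M(1,X^\delta)$ from every set in the partition. We show that each remaining $\cE$ satisfies $|\I(\cE)|^2\lesssim X^{2-\delta}$. We prove the same bound for the part of $\I(\cE_0)$ outside the major arc.

\subsection{The case $F\ge X^\delta$ or $Q\ge X^{1/2}/H$}

Let $\cE'$ be the part of $\cE$ where $\mu_\cE>X^\delta Q/(\kappa_2Z_1)$. By Lemma~\ref{overlap}, its measure is $\lesssim\kappa_2FQX^{-1-\delta}$. The first bound of Lemma~\ref{cauchy} and \eqref{piece} give $|\I(\cE')|^2\lesssim X^{2-\delta}$.

On $\cE''=\cE\setminus\cE'$ we have $\kappa_1\mu_{\cE''}\ll X^\delta\min\{H,Q/Z_1\}\le X^\delta\Gamma(Q)$, because $\kappa_1\le\kappa_2\le2$. Let $\overline P$ be the average of $P(q,Q)$ over $q\in\cF$. The second bound of Lemma~\ref{cauchy}, with \eqref{piece}, \eqref{CM} and \eqref{Pcond}, gives
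\[
 |\I(\cE'')|^2\lesssim1+X^2\bigl(\kappa_1+X^\delta\Gamma(Q)\bigr)H\overline P
 \ll X^2\bigl(\kappa_1H\overline P+X^{\delta-\sigma}\bigr).
\]
If $Q\ge X^{1/2}/H$, then $\Gamma(Q)\ge1$, and so $\kappa_1H\overline P\ll X^{-\sigma}$. If $F\ge X^\delta$, the divisor bound and \eqref{basic} give
\[
 F\overline P\lesssim V^{-2}\Bigl(F\rho(0)+\sum_{h\ne0}\rho(h)\Bigr)\lesssim\frac FN+\frac1{\kappa_1H}.
\]
Then $\kappa_1H\overline P\lesssim H/N+X^{-\delta}\ll X^{-\delta}$, as required.

\subsection{The case $F<X^\delta$ and $Q<X^{1/2}/H$}

We include $\cE_0$ here, with $\cF=\{1\}$ and $Q=X^\delta$. For all these sets $|A|^2\lesssim X^{2+\delta}/Q$. Apply Cauchy's inequality, Lemma~\ref{primes} and \eqref{CM} on each $\fN(q,Q)$, $q\in\cF$. The square of their total contribution is
\[
 \lesssim F^2\cdot\frac{X^{2+\delta}}Q\cdot X\Gamma(Q)\cdot\frac{HQ}XP(Q)\ll X^{2+3\delta-\sigma}\le X^{2-\delta}.
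\]
Any other $\alpha$ outside the major arc satisfies $X^{\delta-1}<|\lambda_1\alpha|\le Q/X$. This forces $Q>X^\delta$, so $\cE\ne\cE_0$ and $|A|^2\lesssim X^2/Q$. By Parseval's identity for $S$ and \eqref{basic}, the square of this contribution is
\[
 \lesssim\frac{X^2}Q\cdot X\cdot\frac{Q+N}{XN}\ll X^{2-\delta}.
\]

\section{The minor arc}\label{minor}

Here we use the third bound of Lemma~\ref{cauchy}. We have $\Omega\ll\Omega^+$, where
\[
 \Omega^+(\xi)=\sum_{j\in\Z}\varphi(j/J)\,\cC^+(\xi+j\lambda)\ge0.
\]
By \eqref{coef} and Poisson summation,
\begin{equation}\label{Omega}
 0\le\widehat{\Omega^+}(h)\lesssim H^2N^{-2}\rho(h),\qquad
 \widehat{\Omega^+}(h)=0\ \text{ unless }\ \|h\lambda\|\le1/J .
\end{equation}

\subsection{Large $k$}

Suppose that $s\ge2$ and $E_s\lesssim N^{2s}/Y$. Expanding the power and using \eqref{Omega}, we get $\int_\T(\Omega^+)^s\lesssim H^{2s}/Y$. H\"older's inequality gives
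\[
 \int_\m|A|^2\Omega^+\le\Bigl(\int_\T|A|^2\Bigr)^{1-2/s}\Bigl(\int_\m|A|^4\Bigr)^{1/s}\Bigl(\int_\T(\Omega^+)^s\Bigr)^{1/s}.
\]
By Lemma~\ref{structure}, therefore,
\begin{equation}\label{minor1}
 |\I(\m)|^2\lesssim1+X^2\bigl(H^{2s}X^{1-2\tau}/Y\bigr)^{1/s}.
\end{equation}

\subsection{Small $k$}

Let $\cQ$ be the sum of $\rho(h)^2$ over $h\ne0$ with $\|h\lambda\|\le1/J$. Separate the constant term of $\Omega^+$, and apply Cauchy's inequality and Parseval's identity to the rest. This gives
\begin{equation}\label{minor2}
 |\I(\m)|^2\lesssim X^2\Bigl(\frac{H^2}N+\bigl(X^{1-2\tau}\Xi\bigr)^{1/2}\Bigr),\qquad
 \Xi=\frac{\kappa_1^2H^4\cQ}{N^4}.
\end{equation}
By \eqref{bohr}, only $O(X/H)$ values of $h$ contribute to $\cQ$. Hence Lemma~\ref{fourth} gives
\begin{equation}\label{Xi1}
 \Xi\lesssim H^4/N^2+H/X .
\end{equation}
If $k$ is an integer, then $\cQ\lesssim N^2/(\kappa_1H)$ by Lemma~\ref{Pbounds}(c) and \eqref{basic}. In this case
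\begin{equation}\label{Xi2}
 \Xi\lesssim\kappa_1H^3/N^2 .
\end{equation}

Under the hypotheses of Theorem~\ref{thm2} we have the stronger bound
\begin{equation}\label{Xi3}
 \Xi\lesssim H^2/N^2 .
\end{equation}
If some $\theta_i$ is rational, then $\kappa_1\ll1/H$, and this follows from \eqref{Xi2}. In the algebraic case, the divisor bound shows that $\cQ$ is $\lesssim$ the number of integers $t\ll X$ with $\|t\theta_1\|,\|t\theta_2\|\ll1/H$. By Poisson summation, this number is
\[
 \ll XH^{-2}\,\#\{i,j\ll H:\|i\theta_1+j\theta_2\|\ll1/X\}.
\]
Schmidt's theorem \cite{Sch} gives $\|i\theta_1+j\theta_2\|\gg(|i|+|j|)^{-3}$ for $(i,j)\ne(0,0)$. As $H<X^{1/4}$, only $(0,0)$ is counted. So $\cQ\lesssim N^2/H^2$, which proves \eqref{Xi3}.

\section{Conclusion}\label{conclusion}

It remains to check that our values of $\psi(k)$ give \eqref{Pcond} and a power saving on $\m$. Write $H_0=X^{\psi(k)}$.

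\subsection{The condition on the intermediate arcs}

The term $1/(HQ)$ in Lemma~\ref{Pbounds}(a) contributes $\Gamma(Q)/Q\le X^{-1/3}+HX^{-1/2}+1/Z_1$ to \eqref{Pcond}. This is a negative power of $X$.

Every other bound $P_0(Q)$ supplied by that lemma is independent of $H$, with $P_0(Q)$ non-increasing and $QP_0(Q)$ non-decreasing. The same holds for minima of these bounds and the trivial bound $1$. Since $\Gamma$ increases with $H$, it suffices to prove $HP_0\Gamma\ll1$ at $H=H_0$; we then save $X^{\psi-\psi(k)}$. By monotonicity in $Q$, this follows from
\begin{equation}\label{three}
 H_0P_0(1)\ll X^{1/3},\qquad H_0P_0(X^{1/2}/H_0)\ll1,\qquad H_0^2P_0(Q_1)\ll1,
\end{equation}
where $Q_1=\min\{(XH_0)^{1/2},X^{19/28}\}$ is the value of $HZ_1$ at $H=H_0$.

For $1<k\le4/3$, part (a) gives $P_0=H_0^{-2}(X^{9/14}/Q)^{1/2}$. All of \eqref{three} follows from $H_0\ge X^{2/7}$. For $k>4/3$ we have $H_0\le X^{2/7}$. The first condition is then trivial, and $Q_1=(XH_0)^{1/2}$. We check the other two conditions case by case.
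\begin{itemize}
\item For $4/3<k\le10/3$, $k\ne2,3$, part (a) gives $P_0=H_0^{-2}(Q_1/Q)^{1/2}$. This suffices, since $Q_1=H_0^{3/2}\cdot X^{1/2}/H_0$.
\item For $k=2$, part (c) gives $P_0=1/N+1/Q$. This suffices whenever $H_0\le X^{1/4}$, so it covers both theorems.
\item For $k=3$, Hua's inequality \cite[Lemma 2.5]{VauB} gives $E_4\lesssim N^5$. So (b) gives $P_0(X^{2/5})\le X^{-1/10}$, while (c) gives $P_0(X^{11/20})\ll X^{-13/60}\le H_0^{-2}$.
\item For $10/3<k<10$, take $r=\lceil k\rceil$ in Lemma~\ref{meanvalue}. Then $H_0^{2s}=Q_1$, and (b) gives $P_0=H_0^{-2}(Q_1/Q)^{1/s}$. This suffices as in the first case.
\item For $k\ge10$ we have $H_0^2=N^{7/(5k+7)}\le N^{1/8}$. So (d) gives $P_0(X^{1/2})\ll H_0^{-2}$, and both conditions follow by monotonicity.
\end{itemize}

\subsection{The condition on the minor arc}

We may take $\tau$ as close to $9/28$ as we wish. Since $\psi<\psi(k)$, it is enough to check non-strict inequalities at $H=H_0$ and $1-2\tau=5/14$.

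For $k\le10/3$ we use \eqref{minor2}, where $H^2/N$ is always a negative power of $X$.
\begin{itemize}
\item If $k\ne2,3$, then \eqref{Xi1} requires $H_0\le X^{9/14}$, which is clear, and $H_0^4X^{5/14}\le N^2$. The latter is an equality for $k\le4/3$. For $k>4/3$ it follows from $N^2=H_0^{7/2}X^{1/2}$ and $H_0\le X^{2/7}$.
\item If $k=2$ or $3$, then \eqref{Xi2} requires $3\psi(k)+5/14\le2/k$. This holds for $\psi(2)=3/14$ and $\psi(3)=1/10$.
\item In Theorem~\ref{thm2}, \eqref{Xi3} requires only $1/2+5/14\le1$.
\end{itemize}

For $k>10/3$ we use \eqref{minor1} and Lemma~\ref{meanvalue}. We need
\[
 r(r+1)\psi(k)+5/14\le\min\{r/k,1\}.
\]
If $k<10$, take $r=\lceil k\rceil$; the left side is $(1+\psi(k))/2+5/14<1$. If $k\ge10$, put $r_0=5k/7$ and take $r=\lceil r_0\rceil\le k$. Then $\psi(k)=1/(2k(r_0+1))$, and the condition reduces to $(r-r_0)^2\le r-r_0$, which is true.

Thus $\I(\m)$ is smaller than $X$ by a fixed power. Together with \eqref{major} and Section~\ref{intermediate}, this proves \eqref{goal}. Letting $q_0$ run through the denominators of the convergents to $\lambda_1/\lambda_2$, we obtain Theorems~\ref{thm1} and~\ref{thm2}. \qed

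\end{document}
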